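\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\d{{\rm d}}
\def\dist{{\rm dist}}

\begin{document}

\title[Differential equations for finite-dimensional attractors]{Ordinary differential equations for finite-dimensional global attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the global attractor of a semigroup on a Hilbert space. We show that if $\A$ has finite topological dimension $n$ and the semigroup is injective on $\A$, then the dynamics on $\A$ is reproduced by an ordinary differential equation in $\R^m$, $m=\max\{2n+1,5\}$, that has unique solutions and a global attractor arbitrarily close to the embedded copy of $\A$. Both hypotheses are necessary, and $m$ is optimal for $n\ge2$. The result applies to the 2D Navier--Stokes equations. Using Wall's finiteness obstruction, we also show that in general the embedded copy cannot itself be made the global attractor. This answers a question of Pinto de Moura, Robinson and S\'anchez-Gabites in the negative.
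\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the long-time behaviour of a dissipative evolution equation
\begin{equation}\label{pde}
\frac{\d u}{\d t}=\G(u),\qquad u\in H,
\end{equation}
on a real Hilbert space $H$ can be described by finitely many variables. We write $\{S(t)\}_{t\ge0}$ for the solution semigroup, and assume that $S(t)u$ is continuous in $(t,u)$.

\begin{definition}
A compact set $\A\subset H$ is the \emph{global attractor} if $S(t)\A=\A$ for all $t\ge0$ and $\A$ \emph{attracts} every bounded set $B$, meaning that $\sup_{u\in B}\dist(S(t)u,\A)\to0$ as $t\to\infty$.
\end{definition}

For many equations $\A$ has finite dimension (see Temam, 1997). One then looks for an embedding $e:\A\to\R^m$ and a system
\begin{equation}\label{ode}
\frac{\d x}{\d t}=\F(x),\qquad x\in\R^m,
\end{equation}
such that
\begin{itemize}
\item[(i)] the solutions of \eqref{ode} are unique,
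\item[(ii)] $e$ takes the trajectories in $\A$ to solutions of \eqref{ode}, and
\item[(iii)] $e(\A)$ is the global attractor of \eqref{ode}.
\end{itemize}

An inertial manifold provides such a system (Foias et al., 1988), but none is known for the 2D Navier--Stokes equations in general. Eden et al.\ (1994) posed the general problem and built a system with a discontinuous right-hand side and without uniqueness. Romanov (2000) characterised the parabolic equations for which $\F$ can be Lipschitz and $e$ bi-Lipschitz.

Pinto de Moura et al.\ (2011) obtained (i), (ii) and an approximate form of (iii), with $e$ linear. They assumed that $\G$ is Lipschitz on $\A$ and that $\A-\A$ has finite Assouad dimension, and they left open whether (iii) can be achieved exactly. Their method needs an embedding that is bi-Lipschitz up to a logarithm, and such an embedding need not exist (Eden et al., 2013). Robinson and S\'anchez-Gabites (2016) therefore turned to discrete time. Assuming only injectivity on $\A$ and finite topological dimension $n$, they reproduced a single map $S(T)$ by a homeomorphism of $\R^{4n+4}$, again with (iii) approximate.

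Our main result gives a differential equation under these minimal hypotheses, in the best possible dimension. Throughout, $\dim$ denotes topological (covering) dimension.

\begin{theorem}\label{main}
Suppose that $n=\dim\A<\infty$ and that every $S(t)$ is injective on $\A$. For any $m\ge\max\{2n+1,5\}$ there is an embedding $e:\A\to\R^m$ such that, for every $\varepsilon>0$, there is a continuous $\F:\R^m\to\R^m$, of class $C^\infty$ outside $e(\A)$, with the following properties:
\begin{enumerate}
\item[\textit{1.}] the solutions of \eqref{ode} exist for all $t\in\R$ and are unique in both time directions,
\item[\textit{2.}] $x(t)=e(S(t)u)$ solves \eqref{ode} for every $u\in\A$,
\item[\textit{3.}] \eqref{ode} has a global attractor $\mathcal X$ that contains $e(\A)$ and lies in the $\varepsilon$-neighbourhood of $e(\A)$.
\end{enumerate}
\end{theorem}

The conclusion implies both hypotheses. For every $n\ge2$ there are attractors for which $2n+1$ cannot be lowered (Section \ref{sec:proof}). Nothing is assumed about $\G$. If some H\"older continuity is available, then $e$ can be taken linear.

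\begin{theorem}\label{linear}
Suppose that every $S(t)$ is injective on $\A$ and that the trajectories in $\A$ are $C^1$ solutions of \eqref{pde}. Let $L:H\to\R^k$, $k\ge2$, be bounded and linear. Assume that for $u,v\in\A$ and $0\le t\le1$
\begin{gather*}
\|u-v\|\le C|Lu-Lv|^\alpha,\qquad\|\G(u)-\G(v)\|\le C\|u-v\|^\beta,\\
\|S(t)u-S(t)v\|\le C\|u-v\|,
\end{gather*}
where $\alpha,\beta\in(0,1]$ and $\alpha(1+\beta)>1$. Then the conclusion of Theorem \ref{main} holds for any $m\ge2k+1$, with $e(u)=(Lu,0)$.
\end{theorem}

This covers the setting of Pinto de Moura et al.\ (2011), and also the periodic 2D Navier--Stokes equations with smooth forcing; see Section \ref{sec:proof}.

It remains to ask whether one can take $\varepsilon=0$. The answer is no, even under the hypotheses of Pinto de Moura et al.\ (2011), and however large $m$ is.

\begin{theorem}\label{counter}
There are a separable Hilbert space $H$, a finite-dimensional subspace $H'$ and a continuous $\G:H\to H$, of class $C^\infty$ outside $H'$, such that:
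\begin{enumerate}
\item[\textit{1.}] \eqref{pde} has unique solutions and generates a continuous flow on $H$,
\item[\textit{2.}] this flow has a global attractor $\A\subset H'$, and $\G$ is Lipschitz on $\A$,
\item[\textit{3.}] the flow on $\A$ is not topologically conjugate to the flow on the global attractor of any continuous flow on any $\R^m$.
\end{enumerate}
\end{theorem}

Since $\A-\A\subset H'$, the Assouad dimension of $\A-\A$ is finite in this example.

\subsection*{Structure of the paper}
The argument has four parts:
\begin{itemize}
\item a criterion for extending a vector field from a compact set with unique solutions (Section \ref{sec:ext}),
\item the construction of embeddings that satisfy the criterion (Section \ref{sec:emb}),
\item a modification of the extension that confines its attractor to a small neighbourhood of $e(\A)$ (Section \ref{sec:proof}), and
\item the construction of the example in Theorem \ref{counter} (Section \ref{sec:counter}).
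\end{itemize}
The third part follows the use of cellularity by Garay (1991) and Pinto de Moura et al.\ (2011). The new ideas are in the other three.

\section{Extending a vector field with unique solutions}\label{sec:ext}

Let $X\subset\R^m$ be compact, and let $\sigma_t$ be a continuous flow on $X$ whose orbits solve $\dot x=g(x)$ for a continuous $g:X\to\R^m$. Denote by $X_0$ the set of fixed points of $\sigma$. We write $\varphi^f_t$ for the flow of a bounded Lipschitz vector field $f$ on $\R^m$.

\begin{definition}
The flow $\sigma$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(U)] Every solution of $\dot x=g(x)$ with values in $X$ satisfies $x(t)=\sigma_{t-s}x(s)$.
\item[(A)] For each point of $X\setminus X_0$ there are a compact neighbourhood $C$ in $X$ and a time $\tau>0$ such that, for every $\delta>0$, some bounded Lipschitz $f$ satisfies
\[
|f(\varphi^f_ty)-g(\sigma_ty)|<\delta\qquad\text{for all }y\in C,\ |t|\le\tau .
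\]
\end{itemize}
\end{definition}

Given (U), uniqueness for an extension of $g$ that is smooth outside $X$ can fail only if a solution enters or leaves $X$. Such a solution crosses infinitely many shells around $X$ while staying near one point. It is therefore enough for each shell to block the solutions near one small part of $X$, and no modulus of continuity is needed.

\begin{proposition}\label{extend}
If $\sigma$ is admissible, then $g$ has a bounded continuous extension $F:\R^m\to\R^m$, of class $C^\infty$ outside $X$, such that $\dot x=F(x)$ has unique solutions in both time directions.
\end{proposition}

\begin{proof}
Extend $g$ to a bounded continuous map on $\R^m$ that is smooth outside $X$, and put $d(x)=\dist(x,X)$.

\smallskip
\emph{Step 1: points that are not fixed.} Choose closed balls $B_k\subset\R^m$ and times $\tau_k$, $k\ge1$, such that each $B_k\cap X$ lies in a set $C$ for which (A) holds with $\tau=\tau_k$. We arrange that the interiors of the $B_k$ cover $X\setminus X_0$ and that each pair $(B_k,\tau_k)$ occurs infinitely often.

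The inequality in (A) gives $|\varphi^f_ty-\sigma_ty|\le\tau\delta$. So for small $\delta$ these orbits of $f$ stay near $X$, and $|f-g|$ is small along them. Both facts persist when $f$ is mollified and $y$ is moved slightly. Starting from $r_1=1$, we can thus choose inductively a smooth bounded Lipschitz field $f_k$ and $0<s_k<r_k$ such that
\begin{equation}\label{tube}
d<r_k\ \text{ and }\ |f_k-g|<1/k\quad\text{on}\quad T_k=\{\varphi^{f_k}_ty:\ y\in B_k,\ d(y)\le s_k,\ |t|\le\tau_k\},
\end{equation}
and then set $r_{k+1}=s_k/4$.

Let $R_k=\{s_k\le d\le r_k\}$. Take a smooth $\chi_k:\R^m\to[0,1]$ that equals $1$ near the compact set $T_k\cap R_k$ and is supported where $s_k/2<d<2r_k$ and $|f_k-g|<1/k$. These supports are disjoint, so
\[
F_1=g+\sum_k\chi_k(f_k-g)
\]
is bounded, continuous, smooth outside $X$ and equal to $g$ on $X$.

We claim that a solution of $\dot x=F_1(x)$ with $x(t_0)\in X\setminus X_0$ stays in $X$ for $t$ near $t_0$. If not, then after moving $t_0$ slightly, and reversing time if necessary, we have $x(t)\notin X$ on an interval $(t_0,t_3]$. Shrink this interval so that, for infinitely many $k$, it has length at most $\tau_k$ and is mapped into $B_k$. Fix such a $k$ with $r_k<d(x(t_3))$. There is a subinterval $[t_1,t_2]$ on which $x(t)\in R_k$, with $d(x(t_1))=s_k$ and $d(x(t_2))=r_k$.

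Whenever $x(t)$ and $\varphi^{f_k}_{t-t_1}x(t_1)$ agree at a time in $[t_1,t_2]$, their common value lies in $T_k\cap R_k$, near which $F_1=f_k$ is smooth. Hence they agree on all of $[t_1,t_2]$. Then $x(t_2)\in T_k$, which contradicts \eqref{tube} and proves the claim.

By (U) and the invariance of $X\setminus X_0$, every solution that meets $X\setminus X_0$ is therefore an orbit of $\sigma$. If $X_0=\emptyset$ we take $F=F_1$.

\smallskip
\emph{Step 2: fixed points.} Put $d_0(x)=\dist(x,X_0)$. Since $X_0$ is compact and invariant, there are $a_k\downarrow0$ such that no orbit segment of $\sigma$ of duration at most $1$ meets both $\{d_0\ge a_k\}$ and $\{d_0\le a_{k+1}\}$. For some $b_k>0$, the same is true of the solutions of $\dot x=F_1(x)$ that stay in $\{d\le b_k\}$. Otherwise the Arzel\`a--Ascoli theorem would give a solution in $X$ contradicting (U).

The closed sets $\{a_{k+1}\le d_0\le a_k,\ d\ge b_k\}$ miss $X$ and form a locally finite family in $\R^m\setminus X_0$. Choose a smooth $\rho:\R^m\setminus X_0\to[0,1]$ that vanishes on them and equals $1$ near $X\setminus X_0$. Let $F=\rho F_1$ outside $X_0$, and $F=0$ on $X_0$. This is continuous because $F_1$ vanishes on $X_0$. By Step 1, the solutions of $\dot x=F(x)$ that meet $X\setminus X_0$ are orbits of $\sigma$.

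Suppose that a solution meets both $X_0$ and its complement. Then on some bounded time interval it lies outside $X$ and tends to $X_0$ at one end. By uniqueness outside $X$ it meets no zero of $\rho$ during this interval. It is thus a solution of $\dot x=F_1(x)$ traversed at a speed factor in $(0,1]$. For all large $k$ it crosses $\{a_{k+1}\le d_0\le a_k\}$, with $d<b_k$, and each crossing takes more than unit time. This is impossible.

So the solutions that meet $X_0$ stay in $X_0$ and are constant. The remaining solutions avoid $X$ and are unique by smoothness.
\end{proof}

\section{Embedding $\A$ with an admissible flow}\label{sec:emb}

Since $S(t)$ is a continuous bijection of the compact set $\A$, it extends to a continuous flow $S_t$, $t\in\R$, on $\A$. Let $\A_0$ be its set of fixed points. An embedding $e$ carries $S_t$ to the flow $\sigma_t=e\circ S_t\circ e^{-1}$ on $X=e(\A)$.

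\subsection{Generic embeddings}

Let $E_m$ be the space of continuous maps $e:\A\to\R^m$ for which
\[
De(u)=\frac{\d}{\d t}e(S_tu)\Big|_{t=0}
\]
exists and is continuous. It is a Banach space with norm $\sup|e|+\sup|De|$. We prove a version of the Menger--N\"obeling theorem in this space.

\begin{proposition}\label{generic}
Let $\dim\A\le n$, with $n\ge1$, and let $m\ge2n+1$. For a residual set of $e\in E_m$, the map $e$ is an embedding, the flow on $e(\A)$ is admissible, and no point of $e(\A)$ has more than $n$ rational coordinates.
\end{proposition}

We begin with some standard tools. For continuous $h:\A\to\R^m$, the average
\[
h_T=\frac1T\int_0^Th\circ S_t\,\d t
\]
lies in $E_m$, with $Dh_T=(h\circ S_T-h)/T$. It equals $h$ on $\A_0$ and tends uniformly to $h$ as $T\to0$. Composing scalar averages with smooth functions gives cut-off functions in $E_1$ that equal $1$ near a given compact set and are supported in a given neighbourhood of it.

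Suppose that $\Sigma\subset\A$ is compact and that $(v,t)\mapsto S_tv$ is injective on $\Sigma\times[-2\tau,2\tau]$. We call the image of $\Sigma\times I$, where $I=[-\tau,\tau]$, a \emph{flow box}, and use $(v,t)$ as coordinates on it. Every $u\notin\A_0$ is interior to a flow box (Whitney, 1933). Indeed, some average $h\in E_1$ has $Dh(u)>0$, and one takes for $\Sigma$ a small closed neighbourhood of $u$ in $\{h=h(u)\}$. Since $\dim(\Sigma\times I)=\dim\Sigma+1$ for compact metric $\Sigma$ (Hurewicz, 1935), we have $\dim\Sigma\le n-1$.

A \emph{piece} is a compact set contained either in $\A_0$ or in the interior of a flow box.

\begin{lemma}\label{dense}
For each piece $C$ there is a dense set of $e\in E_m$ such that
\begin{itemize}
\item[(i)] $e(C)$ has upper box-counting dimension at most $n$, and
\item[(ii)] $De=f\circ e$ on $C$ for some bounded Lipschitz $f:\R^m\to\R^m$.
\end{itemize}
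\end{lemma}

\begin{proof}
Fix $e\in E_m$ and suppose first that $C\subset\A_0$. Approximate $e|_C$ within $\delta$ by a map into a compact polyhedron of dimension at most $n$. Extend the difference to a continuous $h$ on $\A$ with $|h|\le\delta$. Then $e+h_1$ is within $3\delta$ of $e$ in $E_m$, and it satisfies (i), and (ii) with $f=0$.

Now let $C$ be interior to a flow box $\Sigma\times I$. The map $v\mapsto e(v,\cdot)\in C^1(I,\R^m)$ is continuous. Cover $\Sigma$ by open sets $U_1,\dots,U_l$ on which it varies little, with each point in at most $n$ of them. A subordinate partition of unity is a map $\pi:\Sigma\to P$, where $P$ is the $(n-1)$-dimensional polyhedron of probability vectors in $\R^l$ with at most $n$ non-zero entries. Choose smooth curves $c_i$ that are $C^1$-close to $e(v,\cdot)$ for $v\in U_i$. For small $a_i,b\in\R^m$ put
\[
\Phi(p,t)=\sum_ip_i\big(c_i(t)+a_i+tb\big),\qquad(p,t)\in P\times I .
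\]
Then $\Phi(\pi(v),t)$ and its $t$-derivative are uniformly as close as we like to $e$ and $De$ on the box.

We claim that $\Phi$ is bi-Lipschitz for almost every $(a,b)$. For distinct $(p,t),(q,s)\in P\times I$, write $(p-q,t-s)=\varrho(\xi,\lambda)$ with $\varrho>0$ and $|(\xi,\lambda)|=1$. Then
\begin{equation}\label{quot}
\frac{\Phi(p,t)-\Phi(q,s)}{\varrho}=\sum_i\xi_ic_i(t)+\lambda\sum_iq_i\int_0^1c_i'\big(s+r(t-s)\big)\,\d r+\sum_i\xi_ia_i+\lambda b .
\end{equation}
The tuples $(p,t,q,s,\xi,\lambda)$ that arise form a bounded semialgebraic set of dimension at most $2n$. Its closure $\Omega$ is compact and semialgebraic of the same dimension, and so is a finite union of smooth manifolds of dimension at most $2n<m$. The right-hand side of \eqref{quot} is smooth. At each point of $\Omega$ it is a submersion in $(a,b)$, because $(\xi,\lambda)\ne0$. By parametric transversality, for almost every $(a,b)$ it has no zero on $\Omega$. It is then bounded away from zero on $\Omega$, which proves the claim.

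For such $(a,b)$, the map $\partial_t\Phi\circ\Phi^{-1}$ is Lipschitz on $\Phi(P\times I)$, and it extends to a bounded Lipschitz $f$ on $\R^m$. Let $\chi\in E_1$ equal $1$ near $C$ and be supported in the interior of the box. Then $e+\chi\cdot\big(\Phi(\pi(v),t)-e\big)$ is close to $e$ in $E_m$ and satisfies (i) and (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Using a countable base of $\A$, choose a countable family of pieces such that any two distinct points lie in disjoint members, and every point outside $\A_0$ is interior to a member. For members $C,C'$ consider the following conditions on $e$:
\begin{itemize}
\item[(a)] $e(C)\cap e(C')=\emptyset$, where $C\cap C'=\emptyset$;
\item[(b)] $e(C)$ misses a given affine subspace obtained by fixing $n+1$ coordinates at rational values;
\item[(c)] for a given $j\in\mathbb N$, there are $\Lambda\ge1$ and a bounded $\Lambda$-Lipschitz $f$ with $|De-f\circ e|<j^{-1}\exp(-\Lambda)$ on $C$.
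\end{itemize}
Each condition is open. By Lemma \ref{dense}, (c) is dense, and so is (b) after a small translation.

For (a), take $e_1$ and $e_2$ close to $e$ that satisfy Lemma \ref{dense}(i) on $C$ and $C'$ respectively. Take $\chi\in E_1$ equal to $1$ on $C$ and $0$ on $C'$. The set $e_2(C')-e_1(C)$ has box-counting dimension at most $2n<m$, so there are arbitrarily small $w\in\R^m$ outside it. Then $\chi(e_1+w)+(1-\chi)e_2$ is close to $e$ and satisfies (a).

By Baire's theorem, a residual set of $e$ satisfies all these conditions. Such an $e$ is an embedding with the stated property of coordinates. It remains to check admissibility, with $g=De\circ e^{-1}$.

Let $x(t)$ solve $\dot x=g(x)$ in $e(C)$ on an interval $J$ with $0\in J\subset[-1,1]$. With $f$ as in (c), Gronwall's inequality gives
\[
|x(t)-\varphi^f_tx(0)|\le\frac{\exp(-\Lambda)}{j}\,\frac{\exp(\Lambda|t|)-1}{\Lambda},
\]
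and hence
\begin{equation}\label{gron}
|\dot x(t)-f(\varphi^f_tx(0))|<1/j\qquad\text{for }t\in J .
\end{equation}
Near any point of $X\setminus X_0$, the orbits of $\sigma$ stay in one set $e(C)$ for a uniform time. So \eqref{gron} gives (A).

Applying \eqref{gron} to two solutions with the same initial value, and letting $j\to\infty$, shows that solutions in $X$ are locally unique at each point of $X\setminus X_0$. A solution in $X$ that meets $X\setminus X_0$ is therefore an orbit of $\sigma$. A solution that stays in $X_0$ is constant. This is (U).
\end{proof}

\subsection{Linear embeddings}

For linear maps we obtain (U) from the H\"older estimates and (A) from the extra coordinates. The second argument is a version for flows of a trick of Klee (1955), which Robinson and S\'anchez-Gabites (2016) used for homeomorphisms.

\begin{proposition}\label{linadm}
Under the hypotheses of Theorem \ref{linear}, the flow on $L\A\times\{0\}\subset\R^m$ is admissible for every $m\ge2k+1$.
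\end{proposition}

\begin{proof}
Write $\sigma$ for the flow on $L\A\subset\R^k$. Its vector field $g=L\G L^{-1}$ is H\"older with exponent $\alpha\beta$. Decreasing $\alpha$ slightly if necessary, we may assume that $\alpha\beta<1$.

(U) Let $L\gamma(t)$ solve $\dot x=g(x)$, with $\gamma(t)\in\A$, and put
\[
r(h)=\max_{0\le s\le h}|L\gamma(t+s)-LS(s)\gamma(t)| .
\]
The two curves solve the same equation with the same initial value, so $r(h)\le C_1h\,r(h)^{\alpha\beta}$. It follows that, uniformly in $t$,
\[
\|\gamma(t+h)-S(h)\gamma(t)\|\le C_2h^{\nu},\qquad\nu=\frac{\alpha}{1-\alpha\beta}>1 .
\]
For $0<T\le1$ and $h=T/N$, telescoping gives
\[
\|\gamma(t+T)-S(T)\gamma(t)\|\le C\sum_{j=0}^{N-1}\|\gamma(t+jh+h)-S(h)\gamma(t+jh)\|\le CC_2Nh^\nu .
\]
Letting $N\to\infty$ shows that $\gamma$ is a trajectory.

(A) Given $\delta>0$, approximate $g(\sigma_tx)$ by a smooth function of $(x,t)$ and integrate in $t$. This yields a smooth $\psi:\R^k\times\R\to\R^k$ with $\psi(x,0)=x$ and $|\partial_t\psi(x,t)-g(\sigma_tx)|<\delta/2$ on $L\A\times[-1,1]$. For $\mu>0$ define
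\[
\Psi(x,t)=(\psi(x,t),\ \mu t,\ \mu tx,\ 0)\in\R^k\times\R\times\R^k\times\R^{m-2k-1}.
\]
This is an injective immersion. Indeed, the second component determines $t$. Then $x$ is determined by the third component if $t\ne0$, and by the first if $t=0$. The same reasoning applies to the differential.

Thus $\Psi$ embeds a neighbourhood of $L\A\times[-1,1]$, and there is a compactly supported smooth field $f$ with $f\circ\Psi=\partial_t\Psi$ on $L\A\times[-1,1]$. For $x\in L\A$ and $|t|\le1$ we have $\varphi^f_t(x,0)=\Psi(x,t)$. So (A) holds with $\tau=1$ when $\mu$ is small.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{linear}}\label{sec:proof}

To confine the attractor we surround $e(\A)$ by a smooth ball. The set $\A$ has trivial shape, so every embedded copy of it is contractible in each of its neighbourhoods (Garay, 1991; Robinson and S\'anchez-Gabites, 2016, Section 3).

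McMillan's criterion says that a compact set $X\subset\R^m$ of trivial shape, $m\ge5$, is cellular provided that every neighbourhood $U$ of $X$ contains a neighbourhood $V$ such that loops in $V\setminus X$ are null-homotopic in $U\setminus X$ (see Daverman, 1986, Section 18). A cellular set has arbitrarily small open neighbourhoods homeomorphic to $\R^m$.

\begin{lemma}\label{ball}
Let $X\subset\R^m$, $m\ge5$, be compact with trivial shape. Suppose that some translate of $X$ has no point with more than $m-3$ rational coordinates. Then every neighbourhood of $X$ contains a smoothly embedded closed $m$-ball with $X$ in its interior.
\end{lemma}

\begin{proof}
After translating, $X$ misses the $2$-skeleton of the cubical grid of mesh $1/j$, for every $j$. Given an open $U\supset X$, choose a neighbourhood $V$ of $X$ that is contractible in $U$. A loop in $V\setminus X$ bounds a singular disc in $U$. Cellular approximation moves this disc into the $2$-skeleton by a homotopy of size at most $\sqrt m/j$. For large $j$ this homotopy stays in $U$ and keeps the loop away from $X$. So the loop is null-homotopic in $U\setminus X$, and $X$ is cellular.

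An open subset of $\R^m$ homeomorphic to $\R^m$, $m\ge5$, is diffeomorphic to $\R^m$ (Stallings, 1962). It is therefore exhausted by smooth balls.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{linear}]
For Theorem \ref{main}, replace $n$ by $\max\{n,2\}$ and take $e$ from Proposition \ref{generic}. Then $n\le m-3$, so Lemma \ref{ball} applies to $X=e(\A)$. For Theorem \ref{linear}, take $e=(L,0)$ and use Proposition \ref{linadm}. Lemma \ref{ball} applies again, since $m\ge5$ and the last $m-k\ge3$ coordinates can be translated to irrational values.

In both cases let $F$ be given by Proposition \ref{extend}. Let $B$ be a smooth ball in the $\varepsilon$-neighbourhood of $X$ with $X\subset\operatorname{int}B$. By the disc theorem (Palais, 1960), a diffeomorphism of $\R^m$ takes $B$ onto the closed unit ball. Let $F_0$ be the pull-back of the field $-x$ under this diffeomorphism. Take a smooth $\zeta:\R^m\to[0,1]$ that is supported in $\operatorname{int}B$ and equals $1$ near $X$, and put
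\[
\F=\zeta F+(1-\zeta)F_0 .
\]
This field is smooth outside $X$, equals $F$ near $X$, and equals $F_0$ outside a compact subset of $\operatorname{int}B$. So its solutions are unique and exist for all time, and they define a continuous flow $\varphi_t$ that extends $\sigma_t$.

The ball $B$ is positively invariant and absorbs every bounded set. Hence $\mathcal X=\bigcap_{t\ge0}\varphi_t(B)\subset B$ is the global attractor, and it contains the compact invariant set $X$.
\end{proof}

\subsection*{The dimension is optimal}
For each $n$ there is a contractible $n$-dimensional compact metric space that does not embed in $\R^{2n}$ (see Repov\v s and Skopenkov, 2001). It has a cellular copy in a Euclidean space of large dimension, and this copy is the global attractor of a gradient system (Pinto de Moura et al., 2011, Section 3). Adding the equation $\dot u=-u$ on an orthogonal complement gives an example in $H$ for which no $m\le2n$ is possible.

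\subsection*{The hypotheses of Pinto de Moura et al.}
Suppose that $\G$ is Lipschitz on $\A$ and that $\A-\A$ has Assouad dimension $d<\infty$. By Gronwall's inequality, $S(t)$ is injective and Lipschitz on $\A$. For every $k>d$, a theorem of Robinson (Theorem 2.1 in Pinto de Moura et al., 2011) gives a linear $L:H\to\R^k$ whose inverse on $L\A$ is Lipschitz up to the power $\gamma$ of a logarithm, for any $\gamma>(2+k)/(2(k-d))$. This inverse is H\"older with every exponent $\alpha<1$. So Theorem \ref{linear} applies with $m=\max\{2\lfloor d\rfloor+3,5\}$.

The main theorem of that paper is stated for $m>\max\{d+1,6\}$. Its proof, however, uses Osgood's criterion with $\gamma\le1$, which requires $k>2d+2$, and so $m=k+1>2d+3$. Theorem \ref{linear} contains that range. We do not obtain the rest of the stated range.

\subsection*{The 2D Navier--Stokes equations}
Consider these equations on a periodic or smooth bounded domain, with time-independent forcing in $L^2$. The attractor has finite box-counting dimension $d$, and the semigroup is injective on it (Temam, 1997). So Theorem \ref{main} applies with $m=\max\{2\lfloor d\rfloor+1,5\}$.

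In the periodic case with smooth forcing, $S(t)$ is Lipschitz on $\A$ and $\A$ is bounded in every Sobolev space. By interpolation, $\G$ is H\"older on $\A$ with every exponent $\beta<1$. Moreover $\A$ has thickness exponent zero (Friz and Robinson, 1999). By Hunt and Kaloshin (1999), for $k>2d$ and any $0<\alpha<1-2d/k$ there is then a bounded linear $L:H\to\R^k$ with an $\alpha$-H\"older inverse on $L\A$. If $k>4d$ we can take $\alpha>1/2$, so Theorem \ref{linear} applies for every $k>\max\{4d,1\}$.

\section{An attractor that cannot be reproduced exactly}\label{sec:counter}

G\"unther and Segal (1993) proved that a compact, invariant, asymptotically stable set of a flow on a finite-dimensional manifold has the shape of a finite polyhedron. We will build a global attractor in $H$ that contains an asymptotically stable set $K$ without this property.

The set $K$ comes from Wall's finiteness obstruction, as in Edwards and Geoghegan (1975). The obstruction vanishes for $K\times S^1$, which can therefore be made attracting in finite dimensions. We then replace the circle by a phase function on Hilbert space, and shrink the Hilbert factor to a point over $K$.

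\subsection{Making $K\times S^1$ an attractor}

We need three results from topology.
\begin{itemize}
\item[(T1)] Some connected CW complex $B$ is dominated by a finite complex but is not homotopy equivalent to one (Wall, 1965). For any such $B$, the product $B\times S^1$ is homotopy equivalent to a finite complex (Mather, 1965).
\item[(T2)] Two compact subsets of $\R^q$, $q\ge5$, that have the same shape, have dimension at most $(q-2)/2$, and have uniformly locally simply connected complements, have homeomorphic complements (Geoghegan and Summerhill, 1973). By general position, the condition on the complement holds for compact subsets of a linear subspace of codimension at least $3$.
\item[(T3)] If $M$ is a closed topological manifold of dimension at least $5$, then every smooth structure on $M\times\R$ is isotopic to the product of a smooth structure on $M$ with that of $\R$ (Kirby and Siebenmann, 1977, Essay I, Theorem 5.1).
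\end{itemize}

\begin{lemma}\label{circle}
For some $p$ there are a compact set $K\subset\R^p$ that does not have the shape of a finite polyhedron, and a smooth compactly supported vector field $(a,\omega)$ on $\R^p\times S^1$ that vanishes on $K\times S^1$, such that $K\times S^1$ attracts a compact positively invariant neighbourhood $N$ of itself.
\end{lemma}

\begin{proof}
Take $B$ from (T1), a connected finite polyhedron $P$, and maps $i:B\to P$ and $r:P\to B$ with $r\circ i\simeq{\rm id}$. Let $K$ be the inverse limit of $P\leftarrow P\leftarrow\cdots$ with bonding map $i\circ r$. It is a finite-dimensional continuum, so we may regard it as a subset of some $\R^k$. It has the shape of $B$, since in the homotopy category its inverse sequence interlaces with the constant sequence $B$. Shape and homotopy type agree for complexes. So $K$ does not have the shape of a finite polyhedron, whereas $K'=K\times S^1$ has the shape of a finite polyhedron $Q$.

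Place $K'\subset\R^k\times\R^2\times\{0\}$ and $Q$ in $\R^{p+1}$, with $p\ge5$ so large that (T2) applies. Then $\R^{p+1}\setminus K'$ is homeomorphic to $\R^{p+1}\setminus Q$. The latter is the interior of a compact manifold, as one sees by removing a regular neighbourhood of $Q$ and a neighbourhood of infinity. Since $K'$ is connected and of codimension at least $3$, its complement has one end at $K'$ and one at infinity.

Hence $K'$ has arbitrarily small open neighbourhoods $O$ with $O\setminus K'\cong M\times(0,\infty)$, where $M$ is a closed manifold and the end $0$ corresponds to $K'$. By (T3) we can take this identification to be a diffeomorphism. The second coordinate, extended by zero, is a proper continuous function $V:O\to[0,\infty)$ that is smooth and has no critical points outside $K'=V^{-1}(0)$.

If $O$ is small it lies in $\R^k\times(\R^2\setminus\{0\})\times\R^{p-k-1}$. Polar coordinates identify this set with $\R^p\times S^1$, and $K'$ with $K\times S^1$. Multiply $-\nabla V$ by a smooth non-negative function that is positive exactly on $\{0<V<2\}$ and decays so fast at $K'$ that the product extends smoothly by zero. This gives $(a,\omega)$, and we take $N=\{V\le1\}$.
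\end{proof}

\subsection{Removing the circle}

Let $H_0$ be the space of real functions in $L^2(\R)$ whose Fourier transform is supported in $[-1,1]$. The operator $J=-\d/\d\xi$ is skew-adjoint on $H_0$, has norm at most $1$, and generates the translations $z\mapsto z(\cdot-t)$.

For $z\ne0$ let $\theta_0(z)$ be the unique root $\theta$ of
\[
\int_\R\tanh(\xi-\theta)\,z(\xi)^2\,\d\xi=0 .
\]
The left-hand side has a negative derivative in $\theta$, so $\theta_0$ is smooth on $H_0\setminus\{0\}$. It is homogeneous of degree $0$, and $\theta_0(\exp(tJ)z)=\theta_0(z)+t$. In infinite dimensions the singularity at the origin can be removed.

\begin{lemma}\label{clock}
There are smooth maps $\theta:H_0\to\R$ and $Z:H_0\to H_0$ such that
\begin{itemize}
\item[(i)] $\langle\nabla\theta(z),Z(z)\rangle=1$ and $\|Z(z)\|\le1+\|z\|$ for all $z$, and
\item[(ii)] $\theta(z)=\theta_0(z)$ and $Z(z)=Jz$ when $\|z\|\ge1$.
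\end{itemize}
\end{lemma}

\begin{proof}
By a theorem of Bessaga (1966) (see also Azagra, 1997), there is a $C^\infty$ diffeomorphism $b:H_0\to H_0\setminus\{0\}$ with $b(z)=z$ for $\|z\|\ge1/2$. Let $Z_1$ be the generator of the flow $\psi_t=b^{-1}\circ\exp(tJ)\circ b$, and let $\theta_1=\theta_0\circ b$. Then $\theta_1(\psi_tz)=\theta_1(z)+t$.

Take a smooth $\chi:H_0\to[0,1]$ equal to $1$ for $\|z\|\le1/2$ and to $0$ for $\|z\|\ge1$. Put $\mu=1+\chi\|Z_1\|^2$ and
\[
Z=\frac{Z_1}{\mu},\qquad\theta(z)=\int_{-\theta_1(z)}^0\mu(\psi_tz)\,\d t .
\]
Since $\theta(\psi_sz)=\int_{-\theta_1(z)}^s\mu(\psi_tz)\,\d t$, we have $\langle\nabla\theta,Z_1\rangle=\mu$. Also $\|Z\|\le1/2$ for $\|z\|\le1/2$, and $\|Z\|\le\|z\|$ elsewhere. This gives (i). If $\|z\|\ge1$, the orbit of $z$ stays on a sphere on which $\mu=1$, and (ii) follows.
\end{proof}

Write $H_1=\R^p\times H_0$ and $K_0=K\times\{0\}$.

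\begin{proposition}\label{local}
There is a vector field $Y$ on $H_1$ with bounded support, smooth outside $K_0$, such that $\|Y(v)\|\le C\,\dist(v,K_0)$. It has unique solutions and generates a continuous flow for which $K_0$ attracts a bounded positively invariant neighbourhood $W$ of itself.
\end{proposition}

\begin{proof}
Take a smooth $\eta:\R^p\to[0,1]$ with zero set $K$. Take a smooth $\kappa:H_0\to[0,1]$ equal to $1$ for $\|z\|\le1$ and to $0$ for $\|z\|\ge2$. For $(x,y)\in H_1$ with $x\notin K$, put $z=y/\eta(x)$ and $\Theta=\theta(z)$ modulo $2\pi$, and define $Y$ by
\begin{equation}\label{Y}
\begin{aligned}
\dot x&=a(x,\Theta),\\
\dot y&=\omega(x,\Theta)\,\eta(x)Z(z)+\kappa(z)\big(\nabla\eta(x)\cdot a(x,\Theta)\big)z-(1-\kappa(z))y .
\end{aligned}
\end{equation}
Where $\|y\|>2\eta(x)$, this reads
\begin{equation}\label{Yout}
\Theta=\theta_0(y),\qquad\dot x=a(x,\Theta),\qquad\dot y=\omega(x,\Theta)Jy-y .
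\end{equation}
Formula \eqref{Yout} extends $\Theta$ and $Y$ smoothly to the points with $x\in K$ and $y\ne0$. We set $Y=0$ on $K_0$.

We have $|a|+|\omega|\le C\,\dist(x,K)$, $\|\eta Z(z)\|\le1+\|y\|$ and $\kappa(z)\|z\|\le2$. Since $(a,\omega)$ has compact support, these give $\|Y(v)\|\le C\,\dist(v,K_0)$. So no solution enters or leaves $K_0$ in finite time, solutions are unique, and they depend continuously on their initial values, at points of $K_0$ as well as elsewhere.

For $x\notin K$, \eqref{Y} gives
\[
\dot z=\omega Z(z)-(1-\kappa(z))\Big(1+\frac{\nabla\eta\cdot a}{\eta}\Big)z .
\]
The last term is radial and vanishes for $\|z\|\le1$, so it does not change $\theta(z)$. Thus $\dot\Theta=\omega(x,\Theta)$. The same holds for $x\in K$ and $y\ne0$, where $\dot x=0$ and $\dot y=-y$. So outside $K_0$ the pair $(x,\Theta)$ follows the vector field of Lemma \ref{circle}. Moreover, by \eqref{Yout},
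\begin{equation}\label{decay}
\frac{\d}{\d t}\|y\|=-\|y\|\qquad\text{whenever }\|y\|>2\eta(x).
\end{equation}

It follows that
\[
W=K_0\cup\{(x,y)\notin K_0:\ (x,\Theta)\in N,\ \|y\|\le3\}
\]
is positively invariant. It is bounded. It is a neighbourhood of $K_0$, because $N$ contains $U\times S^1$ for some neighbourhood $U$ of $K$.

For solutions starting in $W$ we have $\dist(x(t),K)\to0$ uniformly, and hence $\eta(x(t))\to0$ uniformly. By \eqref{decay}, $y(t)\to0$ uniformly as well. So $K_0$ attracts $W$.

Finally, multiply $Y$ by a smooth cut-off with bounded support that equals $1$ on a ball containing $W$. The resulting field is bounded, so its solutions exist for all time.
\end{proof}

\subsection{Passing to a global attractor}

The global attractor will be the cone over $K$, with its orbits running from the vertex to the base.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $H=\R\times H_1$ and $H'=\R\times\R^p\times\{0\}$. Take a smooth $c:H_1\to[0,1]$ that equals $1$ on $K_0$ and vanishes outside $W$. Choose $R$ such that $Y$ and $c$ vanish for $\|v\|\ge R$. For $u=(s,w)\in H$ put $\G(u)=-u$ if $s\le0$, and
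\[
\G(u)=\Big(\frac{2c(v)}{1+s}-1\Big)u+\big(0,\,sY(v)\big),\qquad v=\frac ws,\qquad\text{if }s>0 .
\]
Then $\G(u)=-u$ outside the cone $\Gamma=\{s>0,\ \|w\|\le Rs\}$, and $\|\G(u)\|\le C\|u\|$. So $\G$ is continuous, and it is smooth outside $H'$. For $s>0$, equation \eqref{pde} is equivalent to
\begin{equation}\label{cone}
\dot v=Y(v),\qquad\dot s=\Big(\frac{2c(v)}{1+s}-1\Big)s .
\end{equation}
Hence \eqref{pde} has unique solutions and generates a continuous flow, for which $\Gamma$ is invariant.

The set
\[
\A=\{s(1,v):\ 0\le s\le1,\ v\in K_0\}\subset H'
\]
is compact and invariant. On it $\G(u)=\frac{1-s}{1+s}\,u$, which is Lipschitz.

\smallskip
(1) \emph{$\A$ is the global attractor.} Fix $\varrho,\delta>0$ and suppose that $\|u(0)\|\le\varrho$. Outside $\Gamma$ we have $u(t)=\exp(-t)u(0)$, so assume that $u(0)\in\Gamma$. Then $\|u(t)\|\le(1+R)s(t)$.

Since $\dot s\le s(1-s)/(1+s)$, there is a $T=T(\varrho,\delta)$ such that $s(t)\le1+\delta$ for $t\ge T$. Increase $T$ so that the solutions of $\dot v=Y(v)$ starting in $W$ are within $\delta$ of $K_0$ from time $T$ onwards. Let $t\ge T$.

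If $v(t-T)\in W$, then $\dist(u(t),\A)\le(2+R)\delta$. Otherwise $v$ lies outside $W$ throughout $[0,t-T]$, because $W$ is positively invariant. On this interval $\dot s=-s$, and $\dot s\le s$ at all times. Therefore $s(t)\le\varrho\exp(2T-t)$, and $u(t)$ is uniformly close to $0\in\A$ for large $t$. So $\A$ attracts bounded sets.

\smallskip
(2) \emph{No flow on $\R^m$ has this attractor.} Suppose that a continuous flow on $\R^m$ has a global attractor $\mathcal X$, and that a homeomorphism $h:\A\to\mathcal X$ conjugates the two flows. The set $K_1=h(\{1\}\times K_0)$ is invariant and homeomorphic to $K$. By \eqref{cone}, every backward orbit in $\mathcal X\setminus K_1$ converges to $h(0)$.

Let $U$ be a compact neighbourhood of $K_1$ in $\R^m$ with $h(0)\notin U$. A bounded backward orbit lies in $\mathcal X$. So every backward orbit contained in $U$ lies in $K_1$.

This makes $K_1$ Lyapunov stable. Otherwise there would be a compact neighbourhood $U'\subset U$ of $K_1$ and points $x_j\to K_1$ whose orbits first reach $\partial U'$ at times $t_j$. Since $K_1$ is invariant, $t_j\to\infty$. A limit of these exit points would then be a point of $\partial U'$ whose backward orbit lies in $U'$, which is impossible.

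Orbits starting near $K_1$ therefore stay in $U$. Their $\omega$-limit sets are invariant subsets of $U$, and so lie in $K_1$. Thus $K_1$ is asymptotically stable in $\R^m$. By the theorem of G\"unther and Segal it has the shape of a finite polyhedron, contrary to Lemma \ref{circle}.
\end{proof}

\section{Conclusion}

For general dissipative equations, Theorems \ref{main} and \ref{counter} determine which of the requirements (i)--(iii) can be met. Requirements (i) and (ii), together with (iii) up to an arbitrarily small error, can be met exactly when $\A$ has finite topological dimension and the semigroup is injective on it. For $n=\dim\A\ge2$, they can be met with $2n+1$ variables, and in general with no fewer. The error in (iii) cannot always be removed.

Two limitations remain. The vector field that we construct is only shown to be continuous at the points of $e(\A)$. Also, the example in Theorem \ref{counter} is an abstract evolution equation whose semigroup is not compact, and we claim Lipschitz continuity for $\G$ only on $\A$. It therefore does not decide whether (iii) can be achieved exactly for semilinear parabolic equations such as the 2D Navier--Stokes equations. It does show that a proof would have to use more than the existence of a finite-dimensional attractor and the regularity of the dynamics on it.

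\end{document}
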